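# Exact finite-size current fluctuations in the condensed phase of the zero-range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the variance of the integrated current in the totally asymmetric zero-range process with hop rate $1+b/n$ on a ring of $L$ sites, for every $b>2$ and every supercritical density. Its long-time slope exceeds the Poisson value by a term of order $L^{2-b}$ for $b<3$, $L^{-1}\ln L$ for $b=3$, and $L^{-1}$ for $b>3$, with explicit amplitudes. These laws correct the exponents proposed by Gupta, Barma, and Majumdar. We also prove that, in the thermodynamic limit, the condensate jumps to uniformly distributed positions at Poisson times, and we obtain the resulting crossover of the variance.

---

The steady state of a driven system can be known exactly while its current fluctuations are not, since these depend on correlations over all times. The problem is harder when the system condenses, because a critical fluid then coexists with a macroscopic cluster that moves only rarely. Which of the two controls the fluctuations in a large but finite system? We answer this question for the zero-range process (ZRP).

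In the model considered here, a site holding $n\ge1$ particles sends one to its right neighbor at rate $u(n)=1+b/n$. For $b>2$, a condensate forms above the density $\rho_c=1/(b-2)$ [1,2]. Gupta, Barma, and Majumdar [3] studied the steady-state variance $C(t)$ of the number of particles crossing a bond in time $t$. They used Burke's theorem to argue that $C(t)\approx t$ while the condensate is at rest. From a phenomenological model of its relocations, they predicted a long-time slope exceeding 1 by a term of order $L^{-\theta}(\rho-\rho_c)^{-(b+1)}$, with $\theta=b-1$ for $b>3$ and $\theta=(b^2-b-2)/(b-1)$ for $2<b<3$.

The relocation time had been estimated by Godrèche and Luck [4] through a Markovian ansatz. Rigorous results on the condensate motion with asymmetric hopping [5], and on competing clusters [6], keep the number of sites fixed. In the thermodynamic limit, the motion has been derived for symmetric hopping and $b>20$ [7]. Recent work on the current variance treats symmetric hopping at and below $\rho_c$ [8]. Here we treat the driven, condensed system in the thermodynamic limit, for all $b>2$.

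Let the ring carry $N$ particles, with $N/L\to\rho>\rho_c$, and let $X$ be the most occupied site, with ties broken at random. Set
$$
M=N-\rho_cL,\qquad A=(b-1)\Gamma(b),\qquad T_s=\frac{B_bM^{b+1}}{AL},
$$
$$
q=s(1-s),\qquad B_\beta=\int_0^1q^\beta\,ds,\qquad Q(s)=\int_{1/2}^s q^{1-b}.
$$
We write $\simeq$ when a ratio tends to 1. We prove the following three statements about the steady state as $L\to\infty$.

(i) The slope $D=\lim_{t\to\infty}C(t)/t$ satisfies
$$
D-1\simeq
\begin{cases}
A\kappa_b\,(\rho-\rho_c)^{1-b}\,L^{2-b}, & 2<b<3,\\[4pt]
\dfrac{24}{(\rho-\rho_c)^2}\,\dfrac{\ln L}{L}, & b=3,\\[10pt]
\left[\dfrac{1}{\rho-\rho_c}+\dfrac{2\sigma^2}{(\rho-\rho_c)^2}\right]\dfrac bL, & b>3.
\end{cases}\tag{1}
$$
Here $\sigma^2=(b-1)^2/[(b-2)^2(b-3)]$, and
$$
\kappa_b=\frac1{12B_b}+(4b-9)B_{2-b}+(4b-10)B_{3-b}+4(2b-3)^2\int_0^1q^bQ^2\,ds>0.\tag{2}
$$
For example, $\kappa_{5/2}=256/(15\pi)+5\pi/4$.

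(ii) The process $X(\tau T_s)/L$ converges, in finite-dimensional distributions, to the stationary process on the unit circle that jumps at rate 1 to a uniformly chosen point.

(iii) Uniformly in $t\ge0$,
$$
C(t)=Dt+\frac{M^2}{6}\left(1-e^{-t/T_s}\right)+o(L^2).\tag{3}
$$

The true exponent is therefore $\theta=\min(b-2,1)$, which is smaller than that of Ref. [3] in both ranges. For $b<3$, the correction comes from episodes in which two clusters share the excess mass. For $b>3$, relocations are subleading. The correction then comes from the emission rate of the condensate, which responds to the mass held by the fluid.

The time $T_s$ is exactly the one given by the ansatz of Ref. [4]. The simulations of small rings reported there extrapolated to about $1.26\,T_s$ at $b=4$, whereas (ii) shows that the limiting factor is 1.

The main step in the proofs is to show that, up to a rotation, the ring forgets its state in a time of order $L^2$. We first exclude the rapid nucleation of clusters, then relax the fluid and the ring. After that we compute with two clusters.

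We use three known facts. First, let $\nu$ be the product measure with marginal
$$p(n)=\frac{A\,n!}{\Gamma(n+b+1)}=An^{-b}[1+O(1/n)].$$
This marginal has mean $\rho_c$ and, for $b>3$, variance $\sigma^2$. On configurations $\eta=(n_i)$ with $N$ particles, the steady state is $\pi=\nu/Z$, where $Z\simeq ALM^{-b}$ (Proposition 1 of Ref. [2]). Second, the stationary process is invariant under time reversal combined with reflection. Third, an *open chain*, fed by a Poisson stream of rate 1, has steady state $\nu$. By Burke's theorem [9], all its stationary currents are Poisson of rate 1, and each block of consecutive sites is itself a stationary open chain.

Steady-state averages are written $\langle\cdot\rangle$, with $\langle f;E\rangle=\langle f1_E\rangle$ and $\|f\|^2=\langle|f|^2\rangle$. The evolution operator is $P_t$, and $[f]_0^t=f(\eta_t)-f(\eta_0)$. We fix $\gamma<1$ larger than both $1/2$ and $1/(b-1)$, then a large integer $k$, and then a small $a>0$. We put
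$$T=L^2,\qquad \ell=L^{1-a}.$$
Implied constants may depend on $k$ but not on $a$, and $c$ denotes various positive constants. A quantity is *negligible* if it is $O(L^{-K})$, where $K$ can be made arbitrarily large by increasing $k$.

*Steady state.* The *excess* of an interval $I$ is $Y_I=\sum_{i\in I}(n_i-\rho_c)$. For $\lambda\ge\rho_c+1$, call an interval, or the ring, $\lambda$-*regular* if at most $k$ sites hold more than $\lambda$ particles, and the other sites contribute at most $k\lambda$ in modulus to the excess of each subinterval. If $n$ is the largest occupancy in such an interval, then
$$
n-2k\lambda\le Y_I\le 2k\max(n,\lambda).\tag{4}
$$

Under $\nu$, a set of at most $w$ consecutive sites fails to be $w^\gamma$-regular with probability $O(w^{2-ck})$, with $c$ independent of $k$. To see this, put $\lambda=w^\gamma$. The mean number of sites above $\lambda$ is $O(w^{-c})$, which bounds the chance of having more than $k$ of them. On a subinterval, the sum of $(n_i-\rho_c)1_{n_i\le\lambda}$ has mean $o(\lambda)$ and variance $v=O(\lambda^2w^{-c})$. By Bennett's inequality [10], it deviates from its mean by $2j\lambda$ with probability at most $2[ev/(4j\lambda^2)]^j$. A union bound over subintervals finishes the estimate.

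For the ring and the full open chain, "regular" means $L^\gamma$-regular. Since $1/Z$ is polynomial in $L$, irregular rings have negligible probability. A set of negligible probability is also visited before time $O(T)$ with negligible probability, because the stationary flux into it is at most $O(L)$ times its weight.

On a regular ring, Eq. (4) gives $n_X\ge M/2k$. The configuration $\xi=(n_{X+1},\dots,n_{X+L-1})$ has probability at most
$$
\nu(\xi)\,Lp(n_X)/Z,\tag{5}
$$
with equality if the maximum is unique. The factor multiplying $\nu(\xi)$ is bounded on regular rings and tends to 1 when $n_X/M\to1$. In particular, the law of $\xi$ approaches $\nu$ in total variation, as shown in Ref. [2].

Let $n^{(2)}\ge n^{(3)}$ be the next two largest occupancies, and define
$$
F=M-n_X,\qquad V_m=L\sum_{n\le m}(n-\rho_c)^2p(n),\qquad V=V_N .
$$
Then $V\simeq\sigma^2L$ for $b>3$, $V\simeq4L\ln L$ for $b=3$, and $V$ is of order $L^{4-b}$ for $b<3$. For $L^\gamma\le m\le N$ and $j=1,2$, Eq. (5) gives
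$$
\pi(n^{(j+1)}>m)=O\big((Lm^{1-b})^j\big).\tag{6}
$$
If also $m=o(L)$, then
$$
\langle F^2;n^{(2)}\le m\rangle\simeq V_m,\qquad
\langle F^2;n^{(2)}>m\rangle=O(V-V_m),\qquad
\langle F\rangle=o(\sqrt V).\tag{7}
$$
Indeed, $F+\rho_c$ is the excess of $\xi$. On the first event, Eq. (5) reduces it to a sum of independent truncated variables, with mean $O(Lm^{2-b})=o(\sqrt{V_m})$. On the second, Eq. (4) gives $F=O(n^{(2)})$, and we sum over the site carrying $n^{(2)}$. The bound on $\langle F\rangle$ follows from the same splitting and the Cauchy–Schwarz inequality.

Seen from the site $x=X(0)$, the ring differs from the open chain only in having input rate $u(n_x)$. Stop both when $n_x<M/4k$. Until then the rates differ by $O(1/L)$, so the likelihood ratio $\Lambda_t$ of the two histories from a common starting point obeys
$$
\langle\Lambda_t^2\rangle_{\rm open}\le e^{O(t/T)}.\tag{8}
$$

Let $H_i(t)$ count the jumps out of site $i$. Up to time $T/\ln^3L$, and with negligible exceptions, every increment of a Poisson current over a duration $t$ lies within $(\ln L+\sqrt t)\ln L$ of $t$. Equations (5) and (8) transfer this to the stopped ring. It forces $n_x$ to change by $o(L)$, so the stopping does not occur. Joining such windows gives, with negligible exceptions,
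$$
H_i(t)-H_i(t')=t-t'+O\big((1+\sqrt{t-t'})\ln^3L\big)\tag{9}
$$
for all $i$ and $0\le t'\le t\le T$.

An occupancy $m\ge\ell$ therefore needs a time of order at least $m^2/\ln^6L$ to halve. Applying Eq. (6) on a time grid of that spacing, we find that during $[0,T]$
$$
\Pr(X\text{ changes})=O(L^{2-b}\ln^6L),\qquad
\Pr(n^{(3)}\text{ exceeds }\ell)\le L^{2(2-b)+2ab+o(1)}.\tag{10}
$$
We take $2ab<b-2$, so that the second bound is smaller than $L^{2-b}$ by a power of $L$.

*Nucleation of clusters.* A dissolving cluster might feed a new one downstream, and so keep the memory of the initial state alive. We exclude this by induction on the number of clusters. For a fixed lattice, the analogous property is the absorption established in Ref. [6].

Consider an interval $I$ with an arbitrary initial configuration. Its *source* is the preceding site, and a Poisson input counts as a site of infinite occupancy. Let $c_0$ be a large constant, and let $R$ exceed a still larger constant. Given $m$, stop the process when $I$ ceases to be $\lambda$-regular or its source holds fewer than $c_0m$ particles. We claim the following for $0\le j\le k$, with exponents $\gamma_j$ depending only on $k$.

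$(\mathrm N_j)$ *Let $m\ge\lambda R^{\gamma_j}$, and let all sites of $I$ start with at most $m/R^3$ particles. The probability that one of them reaches $m$ before time $Rm^2$, and before more than $j$ sites of $I$ simultaneously exceed $\lambda$, is at most $1/R$.*

To handle general initial states, call the sites initially above $\lambda$ *heavy* and the others *light*. A *gap* is a maximal interval of light sites. Put $R_i=R^{14^{k-i}}$ and $m_i=m/R_i$, and divide time into stages $i=0,\dots,k$. Stage $i$ ends, possibly at once, when some heavy site holds fewer than $c_0m_i$ particles. One such site then becomes light permanently. Statement $(\mathrm N_j)$ implies the following.

$(\mathrm N'_j)$ *Let $m\ge\lambda R^{\gamma'_j}$, with $\gamma'_j$ large enough. With probability at least $1-R^{-3}$, all light sites stay below $m_i$ in each stage $i$, up to time $R^2m^2$ and as long as no gap has more than $j$ sites above $\lambda$.*

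Indeed, at the start of stage $i$ the light sites hold at most $c_0m_{i-1}$ particles, or at most $\lambda$ if $i=0$. Either bound is below $m_i/R_i^{12}$. We may thus apply $(\mathrm N_j)$ to each gap with $(m_i,R_i^4)$ in place of $(m,R)$. This covers a time $R_i^2m^2\ge R^2m^2$, and the total failure probability is at most $(k+1)^2R^{-4}$. The argument also applies to the whole ring as long as a heavy site remains.

Statement $(\mathrm N_0)$ is trivial. To deduce $(\mathrm N_j)$ from $(\mathrm N'_{j-1})$, put $m'=\lceil m/R^3\rceil$. An *attempt* begins when the largest occupancy in $I$ equals $m'$. It succeeds if this maximum reaches $m$, and fails if it first falls to $m'/2$.

At the start of an attempt, apply $(\mathrm N'_{j-1})$ with $R^4$ in place of $R$. Outside an event of probability $R^{-12}$, the light sites stay below $m'/R$. A heavy site then survives throughout the attempt, so each gap does have at most $j-1$ sites above $\lambda$.

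Let $\tilde Y$ start at $Y_I$, increase by 1 when the source emits, and decrease by 1 when the last heavy site emits. Within a stage, $Y_I-\tilde Y$ changes as the excess of the gap beyond that site. Hence $Y_I-\tilde Y=O(m'/R)$ by Eq. (4). During the attempt we therefore have $m'/3\le\tilde Y\le3km$, and the last heavy site holds $n\le[1+O(1/R)]\tilde Y$ particles. If the source holds $n_0$, the drift of $\tilde Y^3$ is
$$
u(n_0)(3\tilde Y^2+3\tilde Y+1)-u(n)(3\tilde Y^2-3\tilde Y+1)
\le3\tilde Y\Big[2-b+\frac{3kb}{c_0}+O(1/R)\Big].
$$
This is negative because $b>2$. By optional stopping, an attempt succeeds with probability $O((m'/m)^3)+R^{-12}=O(R^{-9})$.

To count attempts, follow the site that initially holds $m'$ particles until it falls to $m'/2$. As above, its occupancy is within $O(m'/R)$ of a walk that steps up when the preceding heavy site or source emits, and down when the site itself emits. This walk has bounded rates and drift at least $-2b/m'$. By Doob's inequality, the attempt fails within time $cm'^2$ with probability at most $1/2$.

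The mean number of attempts before time $Rm^2$ is thus $O(R^7)$. The total probability of success is $O(R^{-2})\le1/R$, which completes the induction. For $j=k$, the restriction on the number of sites above $\lambda$ already follows from regularity.

*Critical fluid.* Consider the stationary open chain of $L-1$ sites during $[0,T]$. Let $m$ run over the scales $2^j\lceil L^{1/3}\rceil\le L$. For a small $\delta>0$, tile space-time with boxes of $m$ sites and duration $m^2L^{2\delta}$. With negligible exceptions, the history is always regular and has two further properties at each scale:

(a) No occupancy stays in $[1,2m]$ for longer than $m^2\ln^2L$.

(b) In each box, at most $\ln^2L$ sites ever hold $m$ or more particles.

For (a), each occupancy is a birth-death chain with birth rate 1 and death rate at least 1. From any starting point it leaves $[1,2m]$ in mean time $O(m^2)$. A stay of length $m^2\ln^2L$ thus has probability $O(e^{-c\ln^2L})$, and we take a union bound.

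For (b), the block is a stationary open chain, and it remains $m^\gamma$-regular with negligible exceptions. Apply $(\mathrm N'_k)$ with $R=L^\delta$. From any starting point, with probability at least $1/2$, at most $k$ sites hold $m$ or more particles in the remainder of the box. Restarting whenever $k+1$ new sites have done so again gives the bound $O(e^{-c\ln^2L})$.

Call $\xi$ *good* if the history started from $\xi$ has all these properties with probability at least $1-1/L$. By Markov's inequality, the other configurations have negligible weight. We claim that a good $\xi$ with all occupancies at most $\ell$ relaxes to $\nu$ by time $t_*=L^{2-a/8}$.

Run two copies with the same input, one from $\xi$ and one from $\nu$. Let a site emit simultaneously in both when its occupancies agree, and independently otherwise. With probability $1-o(1)$, both histories have the properties above and all their occupancies stay below $L^{1-a/7}$. The last assertion is $(\mathrm N_k)$ with $m=L^{1-a/7}$ and $R=L^{2a/7}$.

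Set $t_0=0$, and let $t_i$ be the first time from $t_{i-1}$ onward at which the copies agree at site $i$. After $t_i$ they agree on sites $1,\dots,i$ forever. During $[t_{i-1},t_i)$, the difference at site $i$ moves by unit steps without vanishing. Hence this site is occupied throughout the interval in one of the copies.

Truncate these intervals at $t_*$, and classify each by the largest occupancy of its site in that copy. By (a), those below the smallest scale have total length $O(L^{5/3}\ln^2L)$. The intervals form a staircase in space-time, which meets at most $L/m+t_*/(m^2L^{2\delta})+2$ boxes of scale $m$. By (b), each box accounts for at most $2\ln^2L$ intervals of class $[m,2m)$. By (a), each of these lasts at most $m^2\ln^2L$. Summing over $m\le L^{1-a/7}$ gives
$$
\min(t_{L-1},t_*)\le O(\ln^5L)\,\big(L^{5/3}+L^{2-a/7}+t_*L^{-2\delta}\big)<t_* .
$$
The copies have thus merged by time $t_*$, as claimed.

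*Relaxation of the ring.* Let $d_t(\eta)$ be the total variation distance between $\pi$ and the law at time $t$ started from $\eta$, with rotated configurations identified. It is nonincreasing in $t$. Call $\eta$ good if it is regular and its $\xi$ is good. By Eq. (5), the other rings have negligible probability.

In the coupling above, $N$ minus the mass of the chain stays at $M+o(L)$, and $t_*=o(T)$. Equations (5) and (8) therefore give
$$
d_{t_*}(\eta)\to0\quad\text{uniformly over good }\eta\text{ with }n^{(2)}\le\ell.\tag{11}
$$

From any regular ring, apply $(\mathrm N'_k)$ with $m=\ell$ and $R=L^{2a}$, which covers a time $L^{2+2a}$. Consider a stage with $j\ge2$ heavy sites, indexed cyclically. Let $z_i$ be the excess of the $i$th heavy site together with the gap before it. This site emits at rate $u_i=1+b[1+O(1/c_0)]/z_i$, and each emission moves one unit from $z_i$ to $z_{i+1}$. For large $c_0$, the drift of $\Pi=\prod_iz_i$, divided by $\Pi$, is
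$$
\sum_iu_i\Big(\frac1{z_{i+1}}-\frac1{z_i}-\frac1{z_iz_{i+1}}\Big)
=\sum_i\Big(\frac{b-1}{z_iz_{i+1}}-\frac{b+O(1/c_0)}{z_i^2}\Big)
\le-\frac12\sum_i\frac1{z_i^2}.
$$
We have $\Pi^{1/j}\le M$. By concavity and the inequality of arithmetic and geometric means, $\Pi^{1/j}$ has drift at most $-1/2M$. Each such stage therefore has mean duration at most $2M^2$.

It follows that, with probability at least $7/8$, within time $O(T)$ the ring either meets a configuration that is not good or reaches one covered by Eq. (11). The first possibility has probability at most $1/L$, except from a negligible set of starting points. Hence there is $T_1=O(T)$ such that $d_{T_1}\le1/4$ outside a negligible set.

Now couple the process with a stationary copy at the times $jT_1$. Each trial succeeds with probability at least $1/2$ unless a copy is in the exceptional set. Thus
$$
\big\langle(d_{jT_1}-2^{-j})_+\big\rangle\ \text{ is negligible for } j\le\ln^2L.\tag{12}
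$$

For the far tail, a crude spectral gap suffices, and we obtain it by canonical paths [11]. Draw $\eta,\eta'$ independently from $\pi$. Choose $x$ so that all partial sums $\sum_{x<i\le j}(n_i-n'_i)$ are nonnegative. Pushing these numbers of particles across the bonds $(j,j+1)$, in order, turns $\eta$ into $\eta'$ in at most $NL$ jumps.

An intermediate configuration $\zeta$ agrees with $\eta'$ before site $j$ and with $\eta$ after site $j+1$. The path therefore visits $\zeta$ with probability at most
$$
\sum_{x,j}Z^{-2}\prod_{i\ne j,j+1}p(\zeta_i)\le L^2Z^{-1}p(N)^{-2}\pi(\zeta).
$$
By Cauchy–Schwarz, the variance of a function is then at most $L^c$ times its Dirichlet form, with $c$ depending only on $b$. So $\|P_tf\|\le e^{-t/L^c}\|f\|$ when $\langle f\rangle=0$.

If $f$ is also rotation invariant, Cauchy–Schwarz gives
$$
|P_tf|^2\le2d_t\,\big(P_tf^2+\|f\|^2\big).\tag{13}
$$
Use Eqs. (12) and (13) up to time $T_1\ln^2L$, the monotonicity of $\|P_tf\|$ up to time $L^{c+1}$, and the gap afterwards. For such $f$, the result is
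$$
\sum_{j\ge0}\|P_{jT}f\|=O(\|f\|)+O(L^{-K})\max|f|,\tag{14}
$$
with $K$ as large as we wish.

For $b\ge3$, the mass of the condensate decorrelates faster:
$$
\int_0^T|\langle F\,P_tF\rangle|\,dt=o(TV).\tag{15}
$$
To prove this, center the second factor using Eq. (7), and take $t\ge t_*$. The configurations covered by Eq. (11) contribute $o(V)$ to the integrand, by Eq. (13). The others contribute $O(\sqrt{V(V-V_\ell)})$, by Eq. (7). Since $V-V_\ell\le[a+o(1)]V$ and $a$ is arbitrarily small, Eq. (15) follows.

*Two clusters.* Let $\Omega$ be the set of regular rings with $n^{(3)}\le\ell$. Write $x=X$, let $y=x+\alpha L$ with $0<\alpha<1$ be the second most occupied site, and put $s=Y_{(x,y]}/M$. Exchanging $x$ and $y$ maps $(\alpha,s)$ to $(1-\alpha,1-s)$. On $\Omega$,
$$n_y=sM+O(\ell),\qquad n_x=(1-s)M+O(\ell).$$
For fixed $x$ and $y$, the variable $s$ increases by $1/M$ when $x$ emits and decreases by $1/M$ when $y$ emits. No other jump affects it.

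Put $\epsilon=e^{-\sqrt{\ln L}}$. Let $f(\alpha,s)$ vanish for $s\le\epsilon$, and let it and its first three derivatives be bounded by $L^{o(1)}$. Its drift on $\Omega$ vanishes for $s<\epsilon/2$. Otherwise, by Taylor's formula, the drift is
$$
M^{-2}\mathcal Lf+O(L^{-2-a+o(1)}),\qquad \mathcal Lf=q^b(q^{-b}f')',\tag{16}
$$
where primes denote $\partial_s$. Its average is
$$
\langle f;\Omega\rangle=[1+o(1)]\,ALM^{1-b}\int_0^1d\alpha\int_0^{1/2}q^{-b}f\,ds+o(L^{2-b}).\tag{17}
$$
To obtain this, fix $x$, $y$ and the other occupancies. The latter meet the conditions of $\Omega$ with $\nu$-probability $1-O(L^{-c})$. The remaining weight is $p(n_x)p(n_y)/Z=A^2M^{-2b}q^{-b}[1+O(L^{-a+o(1)})]/Z$. Summing over $x$, $y$ and $n_y\le n_x$ gives a Riemann sum for Eq. (17).

*Long-time slope.* Define $\psi_i(\eta)$ by $\psi_i-\psi_{i-1}=N/L-n_i$ and $\sum_i\psi_i=0$, and let $\bar H=\sum_iH_i/L$. Particle conservation gives
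$$
H_i(t)=\bar H(t)+[\psi_i]_0^t,\qquad \psi_y-\psi_x=M(\alpha-s).\tag{18}
$$
Adding any term $[\phi]_0^t$ to the current leaves $D$ unchanged. We choose $\phi$ so that the centered result is nearly a martingale.

Put
$$U(s)=(2s-1)(1+2q)+4(2b-3)q^bQ(s).$$
This function is odd about $s=1/2$, and differentiation shows that $(q^{-b}U)'=bq^{-b-1}-2bq^{-b}$. Near $s=0$ we have $1+U=O(s^2)$ and $U'=O(s)$. Consequently,
$$
G_0(\alpha,s)=-\frac12\int_0^s\Big[1+U+(1-2\alpha)\frac{q^b}{B_b}\Big]
$$
is $O(s^3)$ and satisfies
$$
\mathcal LG_0=-\frac{bs}{1-s},\qquad G_0(\alpha,s)-G_0(1-\alpha,1-s)=\alpha-s.\tag{19}
$$
For $s\le1/2$, let $G$ be $G_0$ times a fixed smooth cutoff in $s/\epsilon$, equal to 0 for $s\le\epsilon$ and 1 for $s\ge2\epsilon$. Extend $G$ to $s>1/2$ by the second relation in Eq. (19). Set
$$
\phi=\psi_x+MG(\alpha,s),
$$
averaged over the choices of $x,y$ in case of ties. This function is rotation invariant and $O(L)$.

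By Eqs. (18) and (19), $\phi$ is unchanged when $x$ and $y$ are exchanged. In a jump from $\Omega$, a third site can overtake $y$ only where $G=0$. We may therefore hold $x,y$ fixed when computing jumps from $\Omega$. Now decompose
$$
\Phi_t\equiv\bar H(t)+[\phi]_0^t-\Big(1+\frac bM\Big)t=W_t+\int_0^tr(\eta_{t'})\,dt'+E_t.\tag{20}
$$
The martingale $W$ is the compensated sum of the jumps of $\Phi$ made from $\Omega$. The function $r$ is the drift of $\Phi$ on $\Omega$, and is zero elsewhere. The term $E$ collects the increments made outside $\Omega$. Equations (16) and (19) give, on $\Omega$,
$$
r=\begin{cases}
bF/(Mn_X), & s<\epsilon/2,\\
O(|F|/T), & \epsilon/2\le s\le2\epsilon,\\
O(L^{-1-a+o(1)}), & s>2\epsilon.
\end{cases}\tag{21}
$$

Take $t\le T$. The martingale $W$ has bounded jumps, which occur only when $x$ or $y$ emits. The exponential martingale inequality then gives $|W_t|\le L\ln L$ with negligible exceptions. By Eqs. (9) and (21), likewise $|E_t|\le L^{1+o(1)}$. All moments are polynomially bounded, and $E_t=0$ unless the history visits the complement of $\Omega$. Equation (10) thus shows that $\langle E_t^2\rangle$ and $\langle|W_tE_t|\rangle$ are $o(L^{4-b})$, and hence $o(V)$.

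Let $\eta^\dagger$ be the reflection of $\eta$, and put $\chi(\eta)=\phi(\eta)+\phi(\eta^\dagger)+M-N/L$. Since $\psi_i(\eta^\dagger)=-\psi_{-i-1}(\eta)$, on $\Omega$ we have $\chi=F+O(|F|1_{s\ge\epsilon/2})$.

For $m$ of order $\epsilon L$, we have $V_m=o(V)$ if $b<3$, and $V-V_m=o(V)$ if $b\ge3$. Equations (6), (7), and (21) now yield
$$
\begin{aligned}
b<3:&\quad \|r\|=o(\sqrt V/T), && \|\chi\|=O(\sqrt V);\\
b\ge3:&\quad \|r-bF/M^2\|=o(\sqrt V/T), && \|\chi-F\|=o(\sqrt V).
\end{aligned}\tag{22}
$$
Using also Eq. (15) when $b\ge3$, we obtain in every case
$$
\|\Phi_t-W_t\|=o(\sqrt V)\quad\text{uniformly in } t\le T.\tag{23}
$$

To treat the correlation between $W$ and $r$, we use the forward-backward martingale idea of Lyons and Zheng [12]. Let a hat denote evaluation on the reversed and reflected history over $[0,t]$, which has the same law. Then $\Phi_t-\hat\Phi_t=[\chi]_0^t$, so by Eq. (23)
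$$
\big\|W_t-\hat W_t-[\chi]_0^t\big\|=o(\sqrt V),\qquad \langle\hat W_t\,|\,\eta_t\rangle=0.\tag{24}
$$
Thus $\langle\Phi_T|\eta_0\rangle$ has norm $o(\sqrt V)$, and $\langle\Phi_T|\eta_T\rangle$ has norm $O(\sqrt V)$. Both are rotation invariant and polynomially bounded.

By the Markov property and Eq. (14), the covariances of $\Phi_T$ with all later increments $\Phi_{(j+1)T}-\Phi_{jT}$ sum to $o(V)$. Therefore
$$
DT=\operatorname{Var}\Phi_T+o(V)=\langle W_T^2\rangle+2\int_0^T\langle W_t\,r(\eta_t)\rangle\,dt+o(V).
$$
Equation (24) allows us to replace $W_t$ in the integral by $[\chi]_0^t$. By Eqs. (22), (7), and (15), the integral is $o(V)$ for $b<3$, and $bTV/M^2+o(V)$ for $b\ge3$.

The jumps of $W$ are $1+G'$ when $x$ emits and $-G'$ when $y$ emits, up to errors $L^{-1+o(1)}$ confined to $s\ge\epsilon/2$. Also $\langle u(n_X)\rangle=1+b/M+o(1/L)$, because $M/n_X$ tends to 1 in probability and is bounded on regular rings. Computing $\langle W_T^2\rangle$ from the squared jumps, we arrive at
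$$
D=1+\frac bM+\frac{2bV}{M^2}1_{b\ge3}+\langle2G'(1+G');\Omega\rangle+o(V/T).\tag{25}
$$

Since $G'=O(s^2)$, Eq. (17) bounds the average in Eq. (25) by $O(L^{2-b}\int_\epsilon^1s^{2-b}ds)$. For $b\ge3$ this is $o(V/T)$, and the last two lines of Eq. (1) follow.

For $b<3$ the cutoff can be removed by dominated convergence. This gives the first line, with
$$
\kappa_b=\int_0^1d\alpha\int_0^{1/2}2q^{-b}G_0'(1+G_0')\,ds=\frac1{12B_b}+\frac14\int_0^1q^{-b}(U^2-1)\,ds .
$$
To obtain Eq. (2), expand $U^2$ and use $(2s-1)^2(1+2q)^2=1-12q^2-16q^3$. The cross term is integrated by parts with $(2s-1)(1+2q)=-(q+q^2)'$.

For $2<b<3$, the first three terms of Eq. (2) are at least $5/2$, $-B_{-1/4}>-1.70$, and $-2B_{1/2}=-\pi/4$, respectively. The fourth is positive. Hence $\kappa_b>0$, which completes the proof of (i).

*Motion of the condensate.* The function $B_b^{-1}\int_0^sq^b$ is annihilated by $\mathcal L$. Cut it off as before to obtain $h$, with $h(1-s)=1-h(s)$. For a fixed integer $l\ne0$, put
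$$
\omega_x=e^{2\pi ilx/L},\qquad f=\omega_x+(\omega_y-\omega_x)h(s).
$$
Like $\phi$, this function is symmetric under exchange of $x$ and $y$. Write its drift on $\Omega$ as $\omega_X\tilde r$, with $\tilde r=0$ elsewhere.

We have $\mathcal Lh=O(\epsilon^{b-1})$ and $\int_0^{1/2}q^{-b}\mathcal Lh\,ds=1/B_b$. The factor $e^{2\pi il\alpha}-1$ averages to $-1$. Equations (16) and (17) therefore give
$$
\max|\tilde r|=O(\epsilon/T),\qquad \langle\tilde r\rangle\simeq-1/T_s,\qquad \langle|f-\omega_X|\rangle=O(L^{2-b}).
$$

Decompose $[f]_0^t$ as in Eq. (20). The martingale now has jumps $O(1/L)$ at bounded rate. The argument used for $E_t$ shows that the part accumulated outside $\Omega$ has mean modulus $o(L^{2-b})$ per time $T$.

Multiply by $\omega_{-X(0)}$ and average at time $T_2=T\lceil\ln^{10}L\rceil$. By Eq. (10), replacing $\omega_{X(t)-X(0)}$ by 1 in the drift integral costs $O(\epsilon T_2L^{-b}\ln^{16}L)$. Replacing $f$ by $\omega_X$ at the endpoints costs $O(L^{2-b})$. Both errors are $o(T_2/T_s)$, so
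$$
\langle\omega_{X(T_2)-X(0)}\rangle=1-[1+o(1)]\,T_2/T_s.\tag{26}
$$

Divide a time $\tau T_s$ into windows of length $T_2$, separated by pauses of length $T_1\ln^2L$. By Eq. (10), the probability that $X$ changes during any pause, or during the last incomplete window, tends to zero. The displacements in the windows are rotation invariant, so by Eq. (12) they are independent up to a negligible error. Multiplying the factors (26) gives
$$
\langle\omega_{X(t)-X(0)}\rangle\to e^{-\tau}\quad\text{whenever } t/T_s\to\tau.\tag{27}
$$
This also holds for $\tau=\infty$, by decoupling an initial segment whose length is an arbitrarily large multiple of $T_s$.

The limiting displacement is thus zero with probability $e^{-\tau}$, and uniform otherwise. The same decoupling makes displacements over disjoint intervals asymptotically independent. By rotation invariance, $X(0)$ is uniform and independent of them. This proves (ii).

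*Crossover.* Take the variance in Eq. (18) and average over $i$. The cross term vanishes because $\sum_i\psi_i=0$, leaving
$$
C(t)=\operatorname{Var}\bar H(t)+\big\langle([\psi_0]_0^t)^2\big\rangle.\tag{28}
$$
Label the sites $1,\dots,L$. With probability tending to 1, the ring is regular and $n^{(2)}\le\ell$. Then $\psi_0=M(1/2-X/L)+o(L)$ and $\phi=-M/2+o(L)$. Both functions are always $O(L)$. Two independent uniform points of $[0,1]$ have mean square difference $1/6$. By Eq. (27), the last term of Eq. (28) is therefore $M^2(1-e^{-t/T_s})/6+o(L^2)$, uniformly in $t$.

For the first term, let $g(\eta)=\lim_{t\to\infty}[\langle\bar H(t)|\eta_0=\eta\rangle-\langle\bar H(t)\rangle]$. The definition of $\Phi$ gives
$$
g=\phi-\langle\phi\rangle+\sum_{j\ge0}P_{jT}\big(\langle\Phi_T|\eta_0\rangle-\langle\Phi_T\rangle\big),
$$
so $\|g\|=o(L)$ by Eq. (14). Letting $t'\to\infty$ in $\operatorname{Var}\bar H(t+t')-\operatorname{Var}\bar H(t')$ shows that
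$$
Dt=\operatorname{Var}\bar H(t)+2\operatorname{Cov}\big(\bar H(t),g(\eta_t)\big).
$$
By time reversal, the centered conditional mean of $\bar H(t)$ given $\eta_t$ is $(g-P_tg)(\eta_t^\dagger)$. The covariance is thus at most $2\|g\|^2=o(L^2)$ in modulus, for every $t$. This proves (iii).

To conclude, we have found the leading finite-size correction to the long-time current variance throughout the condensed phase, together with the limiting motion of the condensate. The mechanism behind the correction changes at $b=3$, where the occupancy of the critical fluid acquires a finite variance. At $t=\tau T_s$, Eq. (3) makes $C(t)/t-D$ asymptotically proportional to the decreasing function $(1-e^{-\tau})/\tau$. In large systems, the rise of $C(t)/t$ observed in Ref. [3] must therefore occur at times much shorter than $T_s$. Our error term does not resolve the shape of that rise, and the arguments do not cover $\rho\le\rho_c$.
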